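# Finite-time total compression in the elastodynamics of nonsimple materials at large strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strain gradients are added to large-strain elastodynamics in order to keep the deformation regular and its Jacobian positive. We prove that the classical second-grade energy does not achieve this. For the compressible neo-Hookean material, and for a class of isotropic materials with the same logarithmic resistance to compression, there are unforced $C^\infty$ motions in three dimensions, of arbitrarily small energy, whose Jacobian vanishes in finite time. They follow smooth self-similar implosions of an isothermal gas, which we construct by a complex-analytic argument. For materials of grade $2+\gamma$ with the barrier $(\det F)^{-q}$, we also prove that all strong solutions are global if and only if $q(2\gamma-1)\ge6$. Thus, apart from its endpoint, the condition used by Roubíček and Tomassetti cannot be weakened.

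## 1. Introduction

Models of solids that undergo large strains together with magnetization, diffusion or heat flow are usually pulled back to a reference configuration. The reciprocal of the Jacobian $J=\det\nabla\chi$ of the deformation $\chi$ then appears in the stress and in the transport laws. A positive lower bound on $J$ is therefore the first thing an existence theory has to supply. This difficulty lies behind several of Ball's open problems [3], including the global solvability of a properly formulated dynamic theory.

The usual remedy is the concept of nonsimple materials. Its classical form, going back to Toupin [21] and Mindlin [19], adds $\frac12|\nabla^2\chi|^2$ to the stored energy $W$ and leads to

$$\chi_{tt}+\Delta^2\chi=\operatorname{div}DW(\nabla\chi).\tag{1.1}$$

Existence theories ask for considerably more. In their model of magneto-elastic materials under diffusion, Roubíček and Tomassetti [20] use a nonlocal energy that controls the $H^{2+\gamma}$-norm, and a stored energy that grows at least like $J^{-q}$. In three dimensions they require

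$$\gamma>\tfrac12,\qquad q>\frac6{2\gamma-1}.\tag{1.2}$$

The lower bound on $J$ then follows from a static estimate of Healey and Krömer [10]. The same estimate underlies the viscous theories [4, 18]. It also underlies the recent inviscid theory of Kružík, Stefanelli and Voso [14], which uses fourth gradients and $q>24$.

These results leave two questions open. Is the classical model (1.1), with a realistic stored energy, already free of singularities? And is (1.2) needed by the dynamics, or only by the static estimate? Singular states of finite energy answer neither question, since a regular motion might never reach them.

We answer both. Theorem 1 shows that smooth solutions of (1.1) implode for the standard compressible neo-Hookean and Ciarlet–Geymonat materials [8]. Theorem 2 shows that (1.2), with its endpoint included, is necessary and sufficient for all strong solutions to be global. To our knowledge, singularity formation was not previously known for these equations.

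The mechanism of Theorem 1 comes from gas dynamics. Under extreme compression the term $-\ln J$ dominates the stored energy, and the solid behaves like an isothermal gas. Merle, Raphaël, Rodnianski and Szeftel constructed smooth implosions for adiabatic exponents greater than one [16]. They also discovered that dispersion can be negligible along such implosions [17]. Further profiles are found in [7]; see [9] for viscous capillary fluids and [6] for recent progress on defocusing Schrödinger equations. Isothermal similarity flows were constructed, as weak solutions, by Jenssen and Tsikkou [11].

We need isothermal profiles that are $C^\infty$ across the sonic point and have a sufficiently large similarity exponent. As in [7, 16], we shoot between consecutive resonances of the sonic point. The signs on which the shooting depends are obtained here without numerical input, by showing that a separatrix of the profile equation maps the upper half-plane into itself.

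We pass from the profile to the solid without a stability analysis. Instead, we build an approximate solution of infinite order and integrate away from the singular time. This strategy is known for other blow-up problems [12, 13, 15]. The necessity part of Theorem 2 uses another mechanism, the focusing of short waves, in the spirit of [5]; cf. also the formation of vacuum in [2].

| Symbol | Meaning |
|---|---|
| $\chi$, $F$, $J$ | deformation, its gradient, its Jacobian |
| $W$, $q$ | stored energy, exponent of its barrier |
| $s=2+\gamma$ | grade of the material |
| $\tau=T-t$, $r$ | time left before collapse, referential radius |
| $\eta$, $\xi$ | referential and spatial similarity variables |
| $M$ | Mach number in the similarity frame |

*Table 1. Basic notation.*

Section 2 formulates the model and the results. Section 3 constructs the profiles. Theorems 1 and 2 are proved in Sections 4 and 5, respectively. Function spaces are taken over $\mathbb R^3$, and $\|\cdot\|$ is the $L^2$-norm. We write $f\lesssim g$ for $f\le Cg$. A vector field is called *radial* if it has the form $x\,u(|x|)$.

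## 2. The dynamical model in the Lagrangian formulation

**The energy.** Let $s=2+\gamma$ with $0\le\gamma<1$. The total energy and the balance of momentum are

$$\mathcal E=\int_{\mathbb R^3}\tfrac12|\chi_t|^2+W(\nabla\chi)+\tfrac12\big|(-\Delta)^{s/2}(\chi-\mathrm{id})\big|^2\,dx,$$

$$\chi_{tt}+(-\Delta)^s(\chi-\mathrm{id})=\operatorname{div}DW(\nabla\chi).\tag{2.1}$$

For $\gamma=0$ this is (1.1). For $\gamma>0$ the last term of $\mathcal E$ is a multiple of the squared Gagliardo seminorm of $\nabla^2\chi$, so (2.1) is the mechanical part of the model of [20] on the whole space.

**Assumptions on the stored energy.** For $\det F>0$ we assume

$$W(F)=\varphi(F)+h_q(\det F),\qquad h_q(J)=\begin{cases}J^{-q},&q>0,\\-\ln J,&q=0,\end{cases}\tag{2.2}$$

where $\varphi\in C^\infty(\mathbb R^{3\times3})$ and $W\ge W(I)=0$. The mass density and the coefficients of the barrier and of the gradient energy have been set to one by a choice of units. The basic example is the neo-Hookean energy

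$$W(F)=\tfrac12(|F|^2-3)-\ln\det F+\kappa(\det F-1)^2,\qquad\kappa\ge0 .$$

The Ciarlet–Geymonat energies, which also contain $|\operatorname{cof}F|^2$, are likewise of the form (2.2) with $q=0$.

**Definition 1 (Strong solution).** A solution of (2.1) on a time interval is *strong* if $\det\nabla\chi>0$ and $(\chi-\mathrm{id},\chi_t)$ is continuous with values in $H^k\times H^{k-s}$, for some $k$ with $k\ge s$ and $k>5/2$.

**Lemma 1 (Local theory).** *Data of this class generate a unique maximal strong solution, which depends continuously on them. It conserves $\mathcal E$, and each $\chi(t)$ is a diffeomorphism of $\mathbb R^3$. It can be continued, with the same $k$, as long as $|\nabla\chi|+1/J$ stays bounded.*

*Proof.* Since $k-1>3/2$, the right-hand side of (2.1) is a locally Lipschitz function of $\chi-\mathrm{id}\in H^k$ with values in $H^{k-2}\subset H^{k-s}$. Duhamel's formula gives the first assertion. While $|\nabla\chi|+1/J$ is bounded, Moser's estimate bounds the right-hand side in $H^{k-2}$ by $C\|\chi-\mathrm{id}\|_{H^k}$, and Gronwall's inequality gives the continuation. The right-hand side is continuous in $L^2$, which justifies testing by $\chi_t$. Finally, a proper local diffeomorphism of $\mathbb R^3$ is a global one. ∎

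**Theorem 1 (Implosion of smooth solutions).** *Let $\gamma=0$ and $q=0$, and let $\varphi(QFQ^\top)=\varphi(F)$ for all $Q\in\mathrm{SO}(3)$. There is a sequence of numbers $\varepsilon\in(0,\frac14)$, tending to zero and independent of $\varphi$, with the following property.*

*For each of them and each $\delta>0$, equation (1.1) has a radial strong solution on an interval $[0,T)$ with $T<\delta$, such that:*

1. *$\chi-\mathrm{id}\in C^\infty([0,T);H^k)$ for every $k$;*
2. *$\mathcal E+\|\chi(0)-\mathrm{id}\|_{H^2}<\delta$;*
3. *$\chi$ extends smoothly to $([0,T]\times\mathbb R^3)\setminus\{(T,0)\}$, and*
$$\det\nabla\chi(t,0)=(1+o(1))\,(T-t)^{2-2\varepsilon}\qquad\text{as }t\uparrow T.$$

**Theorem 2 (The exact threshold).** *Let $0\le\gamma<1$ and $q\ge0$, and let $W$ satisfy (2.2).*

1. *If $q(2\gamma-1)\ge6$, every strong solution extends to all times.*
2. *If $q(2\gamma-1)<6$, there is a strong solution on a bounded interval $[0,T)$ with $\nabla\chi$ bounded and $\det\nabla\chi(t,0)\to0$ as $t\uparrow T$.*

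Part 1 of Theorem 2 is essentially the argument of [10, 20]. Part 2 is the new one.

**Remark 1 (Bounded bodies).** Restrict the motion of Theorem 1 to a smooth bounded domain containing the origin. This gives an imploding body with no bulk force, whose boundary displacements and tractions are smooth up to and including the time $T$.

**Remark 2 (Scope).** The data in part 2 of Theorem 2 have only finite Sobolev regularity. Approximating them shows that, below the threshold, no lower bound on $J$ in terms of energy, time and the initial Jacobian can hold, even for $C_c^\infty$ displacements and velocities. We do not decide whether a single such datum can collapse when $q>0$ or $\gamma>0$. Nor do we claim that the implosions are stable, or that they have no weak continuation.

## 3. Self-similar compression: existence of smooth profiles

**The profile equation.** We use the time $\tau=T-t$, which leaves the equations unchanged. In this section we keep only the part $W_0(F)=-\ln\det F$ of the energy.

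A radial map $\chi=x\,u(\tau,r)$ has principal stretches $\lambda=u+ru_r$, $u$, $u$. Since $\operatorname{div}DW_0(\nabla\chi)=\nabla\chi^{-\top}\nabla\ln J$, the equation $\chi_{\tau\tau}=\operatorname{div}DW_0(\nabla\chi)$ becomes

$$u_{\tau\tau}=\frac{\partial_r\ln J}{r\lambda}=\frac1{\lambda^2}\Big(u_{rr}+\frac4r u_r+\frac{2u_r^2}{u}\Big).\tag{3.1}$$

For $0<\varepsilon<\frac14$ put

$$\beta=1+2\varepsilon,\qquad b=\sqrt\beta,\qquad\alpha=3/\beta\in(2,3),\qquad\xi_s=1/\varepsilon .$$

We seek a solution in the form

$$ru=\tau\,\xi(\eta),\qquad\eta=r\tau^{-1/\alpha},\qquad\eta\,\xi'(\eta)=\alpha M(\xi).\tag{3.2}$$

Then $(ru)_{\tau\tau}=M(M'-1)/\tau$ and $J=\alpha\tau^{3-\beta}M\xi^2/\eta^3$. So (3.1) reduces to

$$(M^2-1)M'=M^2-\beta+\frac{2M}\xi .\tag{3.3}$$

The associated vector field $(M^2-1,\;M^2-\beta+2M/\xi)$ has a node at the *sonic point* $S=(\xi_s,1)$. Its eigenvalues $0<\lambda_-<\lambda_+$ are the roots of $\lambda^2-2(1+\varepsilon)\lambda+4\varepsilon^2$. The slow and fast eigendirections have slopes $\lambda_-/2$ and $\lambda_+/2>\varepsilon$. The ratio $\nu=\lambda_+/\lambda_-$ satisfies

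$$\nu^{1/2}+\nu^{-1/2}=1+1/\varepsilon .$$

Thus $\nu\ge25$ implies $\varepsilon<\frac14$, and $\varepsilon\to0$ as $\nu\to\infty$.

Let $P=([0,\infty)\times\mathbb R^3)\setminus\{(0,0)\}$. Homogeneity on $P$ always refers to the dilations $(\tau,x)\mapsto(l^\alpha\tau,lx)$, $l>0$.

**Proposition 1 (Smooth profiles).** *For every odd $N\ge25$ there is $\varepsilon$ with $N<\nu<N+1$ for which (3.1) has a solution $u_0$ of the form (3.2) with the following properties. It is smooth on $P$ and homogeneous of degree $\alpha-1$, and its principal stretches are positive on $P$. The function $M$ is increasing, with $M(\xi_s)=1$ and $M'(\xi_s)>0$.*

The proof rests on two lemmas.

**Lemma 2 (Two distinguished solutions).**

1. *Equation (3.3) has a solution $M_-$ on $[0,\xi_s)$ that is odd and analytic at $0$, has $M_-'(0)=\beta/3$, and depends continuously on $\varepsilon$.*
2. *It has exactly one solution $M_+$ with $M_+(+\infty)=b$. This solution is real on $(\xi_s,\infty)$ and holomorphic for large $|\xi|$ in the closed upper half-plane. There $A:=1/(b-M_+)$ satisfies*
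$$A=\xi+\frac b2-\frac{3+2\varepsilon}{4\xi}+\frac{c_2}{\xi^2}+O(|\xi|^{-3}),\qquad c_2\in\mathbb R.\tag{3.4}$$

*Both solutions are increasing and tend to $S$ along the slow direction.*

*Proof.* With $K=\xi^2$ and $M=\xi\,m(K)$, equation (3.3) takes the Briot–Bouquet form $2Km'=\beta-3m+O(K)$. It has a unique analytic solution with $m(0)=\beta/3$, depending continuously on $\varepsilon$. This defines $M_-$ near $0$.

At infinity, $v=M-b$ satisfies $v'=(b/\varepsilon)v+\Phi(\xi,v)$, where $\Phi=O(|\xi|^{-1}+|v|^2)$ and $\partial_v\Phi=O(|\xi|^{-1}+|v|)$. Let $\Gamma=e^{i\pi/4}[0,\infty)$ and $D_R=\{\xi:\operatorname{dist}(0,\xi+\Gamma)>R\}$. For large $R$, the equation

$$v(\xi)=-\int_\Gamma e^{-bz/\varepsilon}\,\Phi(\xi+z,v(\xi+z))\,dz$$

is solved by contraction among small bounded holomorphic functions on $D_R$, and $|v|\le C/R$ there. Varying $R$ gives $v=O(1/|\xi|)$ for $-\pi/8\le\arg\xi\le9\pi/8$. Cauchy's estimates and repeated substitution in the differential equation then give, in smaller sectors, an expansion with real coefficients,

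$$M_+=b-\xi^{-1}+\tfrac b2\,\xi^{-2}-(1+\varepsilon)\xi^{-3}+\cdots .$$

This yields (3.4). The difference of two solutions tending to $b$ at $+\infty$ solves a linear equation whose coefficient tends to $b/\varepsilon>0$, so it vanishes. In particular, $M_+$ is real on the real axis.

Let $M_0(\xi)>0$ be the zero isocline, defined by $\beta-M_0^2=2M_0/\xi$. It is increasing and passes through $S$, and $M_0/\xi$ decreases from $\beta/2$. Solutions have slope $0<M_0'$ on this curve, and slope $1>\varepsilon$ on the line $M=\varepsilon\xi$. Hence the regions

$$\{\xi<\xi_s,\ \varepsilon\xi<M<M_0\}\qquad\text{and}\qquad\{\xi>\xi_s,\ M_0<M<\varepsilon\xi\}$$

are invariant as $\xi$ moves towards $\xi_s$, and $M'>0$ in both. The first contains $M_-$ near $0$, and the second contains $M_+$ near infinity. Chords from $S$ to either region have slopes in $(0,\varepsilon)$, which excludes the fast direction. ∎

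**Lemma 3 (A half-plane property).** *The function $M_+$ extends holomorphically to $\{\operatorname{Im}\xi>0\}$, where*

$$\operatorname{Im}A>\operatorname{Im}\xi,\quad\text{and hence}\quad\operatorname{Im}M_+>0.\tag{3.5}$$

*It has no holomorphic extension to a neighbourhood of $\xi_s$.*

*Proof.* We write $M=M_+$ and proceed in three steps.

*Step 1 – continuation to a horizontal line.* For each $y>0$, (3.4) gives (3.5) when $\operatorname{Im}\xi\ge y$ and $|\xi|$ is large. Let $y_0$ be the infimum of those $y>0$ for which $A$ is holomorphic and satisfies (3.5) on $\{\operatorname{Im}\xi>y\}$. Suppose that $y_0>0$.

Above the line $\operatorname{Im}\xi=y_0$, the function $b-M=1/A$ lies in the closed disc with diameter $[0,-i/y_0]$. So $M$ stays in a compact set that avoids $\pm1$. By (3.3), it extends holomorphically across every point $\xi_0$ of the line.

Moreover, $M(\xi_0)\ne b$. Otherwise $M'(\xi_0)=b/(\varepsilon\xi_0)$ would not be real, and $\operatorname{Im}M$ would change sign along the line. Thus $A$ extends too.

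*Step 2 – strictness on the line.* Suppose that $\operatorname{Im}A(\xi_0)=\operatorname{Im}\xi_0$. The positive harmonic function $\operatorname{Im}(A-\xi)$ then has a boundary zero at $\xi_0$. By Hopf's lemma, $t:=A'(\xi_0)$ is real and $t>1$. Substituting $M=b-1/A$ and $M'=t/A^2$ in (3.3) gives

$$\xi_0=\frac{2A^3(bA-1)}{D(A)},\qquad D(A)=A^2(2bA-1)+t\big((bA-1)^2-A^2\big).$$

We have $D(0)=t>0$ and $D(1/b)=(1-t)/b^2<0$. So the cubic $D$ has three real roots $a_1<0<a_2<1/b<a_3$. At these roots both $D'$ and the numerator have the signs $+,-,+$. Therefore

$$\xi_0=A+c_0+\sum_{j=1}^3\frac{\kappa_j}{A-a_j},\qquad c_0\in\mathbb R,\quad\kappa_j>0 .$$

This implies $\operatorname{Im}\xi_0<\operatorname{Im}A$, a contradiction.

So (3.5) holds on the whole line. By compactness and (3.4), it extends to a larger half-plane, contrary to the definition of $y_0$. Hence $y_0=0$.

*Step 3 – the singularity at $\xi_s$.* Suppose that $M$ is holomorphic at $\xi_s$. It is then real on a real neighbourhood of $\xi_s$, and $M'(\xi_s)=\lambda_-/2>0$. Let $(\xi_1,\xi_s)$, with $\xi_1\ge0$, be the largest interval on which this real solution exists and satisfies $0<M<1$.

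On that interval Hopf's lemma gives $A'>1$, that is, $M'>(b-M)^2$. By (3.3),

$$\frac{2M}\xi=\beta-M^2-(1-M^2)M'<M(b-M)\big(2+M(b-M)\big).$$

Thus $2/\xi<b(2+b)$, and so $\xi_1>0$. Since $M$ is increasing, the equation is regular at $\xi_1$, and maximality forces $M(\xi_1)=0$. Now (3.3) gives $M'(\xi_1)=\beta$, whereas Hopf's lemma gives $M'(\xi_1)>b^2=\beta$. This is a contradiction. ∎

*Proof of Proposition 1.* We use the Poincaré–Dulac theorem with parameters [1, §36] in the following form. For $\varepsilon$ near a given $\varepsilon_0$, there are real-analytic coordinates $(y_1,y_2)$ around $S$, depending analytically on $\varepsilon$, in which the vector field is

$$\lambda_-\big(y_1\partial_{y_1}+(\nu y_2+a(\varepsilon)y_1^n)\partial_{y_2}\big).$$

Here $n=\nu(\varepsilon_0)$ if this number is an integer, and $a\equiv0$ otherwise. We choose the coordinates positively oriented, with $\partial\xi/\partial y_1=1$ at $S$. When $\nu$ is not an integer, there is exactly one analytic invariant curve tangent to the slow direction. It is the graph of a solution $M_{\rm an}$.

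*Step 1 – two signs.* Fix $\varepsilon=\varepsilon_0$. For $y_1>0$, the graph of $M_+$ is

$$y_2=c\,y_1^\nu\quad\text{if }\nu\notin\mathbb N,\qquad\qquad y_2=y_1^n(c+a\ln y_1)\quad\text{if }\nu=n.$$

By Lemma 3, $c\ne0$ in the first case and $a\ne0$ in the second. On this curve $\xi-\xi_s=y_1+O(y_1^2)$. So the same formulas, with $-\pi/2<\arg y_1<3\pi/2$, describe the continuation of $M_+$ to a punctured closed upper half-disc around $\xi_s$.

Let $\widetilde M(\xi)$ be the real-analytic function with graph $\{y_2=0\}$. Then $M-\widetilde M(\xi)=Ky_2$, where $K$ is real-analytic and $K(S)>0$. Both $y_1$ and $K$ are real-analytic functions of $(\xi,y_2)$, so their imaginary parts are $O(|y_2|)$ for real $\xi$. Consequently, as $h\downarrow0$,

$$\operatorname{Im}M_+(\xi_s-h)=K(S)\,h^\nu\cdot\begin{cases}c\sin\pi\nu+o(1),&\nu\notin\mathbb N,\\(-1)^n\pi a+o(1),&\nu=n.\end{cases}$$

The left-hand side is nonnegative by (3.5). Hence

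$$c\sin\pi\nu>0\quad\text{if }\nu\notin\mathbb N,\qquad\qquad(-1)^na>0\quad\text{if }\nu=n.\tag{3.6}$$

*Step 2 – shooting.* For noninteger $\nu$ near an integer $n$, the graph of $M_{\rm an}$ is $y_2=a\,y_1^n/(n-\nu)$. By (3.6), $a\,y_1^n>0$ for $y_1<0$.

The graph of $M_-$ passes through a point of the chart with $y_1<0$, which can be chosen continuously in $\varepsilon$ across the resonance. Therefore this graph is

$$y_2=\frac{a\,y_1^n}{n-\nu}+c_-|y_1|^\nu,$$

with $c_->0$ for $\nu$ slightly above $n$ and $c_-<0$ for $\nu$ slightly below $n$.

So, just to the left of $\xi_s$, we have $M_->M_{\rm an}$ when $\nu\downarrow N$, and $M_-<M_{\rm an}$ when $\nu\uparrow N+1$. In the nonresonant charts $c_-$ is continuous, so each inequality holds on an open subset of $(N,N+1)$. By connectedness, $M_-=M_{\rm an}$ for some $\nu\in(N,N+1)$. We fix this value and call the solution $M$.

*Step 3 – continuation to infinity.* Since $N$ is odd, $\sin\pi\nu<0$, and (3.6) gives $c<0$. Thus $M>M_+>1$ to the right of $\xi_s$. It follows that $M$ exists on $[0,\infty)$ and is increasing.

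By (3.3), a finite limit of $M$ would equal $b$, contrary to the uniqueness of $M_+$. So $M\to\infty$, and (3.3) gives $M/\xi\to1$. In the variable $\zeta=1/\xi$, the function $U=M-\xi$ satisfies

$$\frac{dU}{d\zeta}=-\frac{3-\beta+2U\zeta}{(1+U\zeta)^2-\zeta^2}.$$

Since $U\zeta\to0$, the function $U$ has a limit at $\zeta=0$ and is analytic there.

*Step 4 – the motion.* Define

$$\eta=\xi\exp\int_0^\xi\Big(\frac1{\alpha M(z)}-\frac1z\Big)dz .$$

Since $\alpha M'(0)=1$, the inverse function $\xi(\eta)$ is odd and analytic at $0$, with $\xi'(0)=1$, and it satisfies (3.2).

By Step 3, $\xi=\eta^\alpha g(\eta^{-\alpha})$ for large $\eta$, with $g$ analytic and positive at $0$. So $u_0=r^{\alpha-1}g(\tau r^{-\alpha})$ is smooth and positive up to $\tau=0$ when $r>0$. Finally, the radial stretch $\lambda_0=\alpha u_0M/\xi$ is positive on $P$. ∎

## 4. Analysis of the second-grade system (1.1): implosion of smooth solutions

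We fix a profile from Proposition 1 and put

$$\chi_0=xu_0,\qquad\rho=u_0^{1/(\alpha-1)},\qquad\mathcal N(\chi)=\chi_{\tau\tau}+\Delta^2\chi-\operatorname{div}DW(\nabla\chi).$$

The function $\rho$ is smooth on $P$ and comparable to $\tau^{1/\alpha}+|x|$. The acceleration of $\chi_0$ is homogeneous of degree $-\alpha$, whereas $\Delta^2\chi_0$ has degree $\alpha-4$. Since $\alpha>2$, the hyperstress is of lower order at the collapse.

Let $Z=\alpha\tau\partial_\tau+x\cdot\nabla$. We denote by $\mathcal S^\mu$ the space of smooth functions on $P$ annihilated by some power of $Z-\mu$. Such functions are $O(\rho^\mu(1+|\ln\rho|)^n)$ for some $n$. Degrees add under multiplication, while $\nabla$ and $\partial_\tau$ lower them by $1$ and $\alpha$, respectively.

The linearization of (3.1) at $u_0$ is

$$L\psi=\psi_{\tau\tau}-\lambda_0^{-2}\Big(\psi_{rr}+\frac4r\psi_r\Big)+b_1\,r\psi_r+b_0\,\psi,$$

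where $b_0$ and $b_1$ are smooth on $P$, spherically symmetric and homogeneous of degree $-2\alpha$.

**Lemma 4 (Solvability of the linearized equation).** *For every $\mu\in\mathbb R$ and every spherically symmetric $f\in\mathcal S^\mu$, the equation $L\psi=f$ has a spherically symmetric solution $\psi\in\mathcal S^{\mu+2\alpha}$.*

*Proof.* For $z\in\mathbb C$ we have $L(\tau^zg(\eta))=\tau^{z-2}L_zg$, where

$$L_zg=\frac{M^2-1}{\xi'(\eta)^2}\,g''+\Big(d_1(\eta)-\frac{2z\eta}\alpha\Big)g'+\big(z^2-z+d_0(\eta)\big)g$$

and $d_0,d_1$ do not depend on $z$. The singular points of $L_z$ are $0$ and the point $\eta_s$ at which $M=1$.

*Step 1 – local solutions.* Consider $hg''+p_1g'+p_0g=f$ near $h=0$. Suppose that $f$ is smooth, that $p_0,p_1$ are smooth in $h$ and polynomial in $z$, and that $p_1(0,z)$ is not identically a nonpositive integer. Then, for prescribed $g(0)$, there is a smooth solution depending meromorphically on $z$.

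Indeed, the Taylor coefficients of $g$ are found recursively by division by $(n+1)(n+p_1(0,z))$. For $z$ in a bounded set, subtracting a Taylor polynomial of high degree leaves a system $hY'=B(h,z)Y+O(|h|^n)$. For $n>\sup|B|$, contraction gives a unique solution of order $O(|h|^n)$. Differentiating the system shows that $Y^{(i)}=O(|h|^{n-i})$, and $n$ can be taken arbitrarily large.

This applies at $\eta=0$ with $h=\eta^2$, where $p_1(0,z)=5/2$. It also applies at $\eta_s$, where $p_1(0,z)$ is a nonconstant affine function of $z$. So, for a smooth even right-hand side, we obtain:

- smooth particular solutions $g_-$ on $[0,\eta_s)$ and $g_+$ on $(0,\infty)$;
- smooth homogeneous solutions $e_\mp$ on the same intervals, with $e_-(0)=e_+(\eta_s)=1$.

All four are meromorphic in $z$, and $g_-,e_-$ are even.

*Step 2 – matching.* We claim that the Wronskian of $e_-$ and $e_+$ does not vanish identically in $z$. Otherwise, for arbitrarily negative real $z$, the function $\psi=\tau^ze_-(\eta)$ solves $L\psi=0$ and is smooth for $r\le r_s(\tau):=\eta_s\tau^{1/\alpha}$. Put

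$$E(\tau)=\int_0^{r_s(\tau)}\big(\psi_\tau^2+\lambda_0^{-2}\psi_r^2+\tau^{-2}\psi^2\big)r^4\,dr .$$

On the lateral boundary $r_s'=1/\lambda_0$, so the boundary terms in $E'$ have a nonnegative sum. By homogeneity of the coefficients, $E'\ge-CE/\tau$, with $C$ independent of $z$. But $E(\tau)=E(1)\tau^{2z-2+5/\alpha}$ with $E(1)>0$, which is impossible for very negative $z$.

Hence we can match $g_-+C_-e_-$ with $g_++C_+e_+$, with coefficients $C_\pm$ meromorphic in $z$. Thus, for every smooth even right-hand side, the equation for $g$ has a smooth even solution on $\mathbb R$ that is meromorphic in $z$.

*Step 3 – conclusion.* For $\tau>0$, write $f=\tau^{z_0-2}\sum_j(\ln\tau)^jf_j(\eta)$, a finite sum with $z_0=2+\mu/\alpha$. Solve $L_zg_j=f_j$ as above and set

$$\psi=\sum_j\frac{j!}{2\pi i}\oint\frac{\tau^z\,g_j(\eta;z)}{(z-z_0)^{j+1}}\,dz,$$

the integral being taken over a small circle around $z_0$. Then $L\psi=f$. Also, $\psi$ is $\tau^{z_0}$ times a polynomial in $\ln\tau$ with smooth coefficients, so a power of $Z-\alpha z_0$ annihilates it.

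Near a point $(0,r)$ with $r>0$, the operator $L$ is strictly hyperbolic, and its coefficients and $f$ are smooth up to $\tau=0$. By finite speed of propagation, $\psi$ is smooth up to $\tau=0$ there. Its real part is the required solution. ∎

**Proposition 2 (Approximate solutions).** *For every small $d>0$ there are $T_0>0$ and a radial map $\chi^{\rm a}$ with the following properties. It is smooth, with positive principal stretches, on $P\cap\{\tau\le T_0\}$, and it equals $\mathrm{id}$ for $|x|\ge2d$. Moreover:*

1. *$\partial_\tau^i\nabla^n(\chi^{\rm a}-\chi_0)=o(\rho^{\alpha-\alpha i-n})$ as $\rho\to0$, for all $i,n$;*
2. *$f:=\mathcal N(\chi^{\rm a})$ is smooth on $[0,T_0]\times\mathbb R^3$ and vanishes to infinite order on $\{\tau=0\}$;*
3. *$\limsup_{\tau\to0}\big(\mathcal E+\|\chi^{\rm a}-\mathrm{id}\|_{H^2}^2\big)\le Cd$, with $C$ independent of $d$.*

*Proof.* Let $\omega$ be a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

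*Step 1 – expansion at the collapse point.* Let $0=\sigma_0<\sigma_1<\cdots$ enumerate the combinations of $2\alpha-4$ and $\alpha-1$ with nonnegative integer coefficients. Both generators are positive, so $\sigma_j\to\infty$. Insert a formal series $\sum_j\chi_j$, with radial $\chi_j=xu_j\in\mathcal S^{\alpha+\sigma_j}$, into $\mathcal N$. Expand $DW_0$ at $\nabla\chi_0$ and $D\varphi$ at $0$.

Since $D^nW_0(\nabla\chi_0)\in\mathcal S^{-n(\alpha-1)}$, every resulting term belongs to some $\mathcal S^{-\alpha+\sigma_j}$. Relative to the terms coming from $W_0$, the operator $\Delta^2$ raises the degree by $2\alpha-4$. The Taylor term of order $n$ of $D\varphi$ raises it by $(n+1)(\alpha-1)$.

So the terms of degree $-\alpha+\sigma_j$ add up to $x(Lu_j-f_j)$, where $f_j$ depends only on $u_0,\dots,u_{j-1}$. The invariance of $\varphi$ ensures that this sum is radial. Lemma 4 now provides all the $u_j$ successively.

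By Borel summation, if $\rho_j\downarrow0$ fast enough, then

$$\chi^\flat=\chi_0+\sum_{j\ge1}\omega(\rho/\rho_j)\chi_j$$

has this series as its asymptotic expansion as $\rho\to0$, together with all derivatives. It satisfies property 1. By Taylor's formula, $\mathcal N(\chi^\flat)$ is *flat* at $(0,0)$, meaning that each of its derivatives is $O(\rho^n)$ for every $n$.

*Step 2 – the state at collapse.* Write $\chi^\flat=xu^\flat$ and $\omega_d=\omega(r/d)$, and define

$$c_0=x\big(\omega_d\,u^\flat(0,r)+1-\omega_d\big),\qquad c_1=\omega_d\,\partial_\tau\chi^\flat(0,x).$$

For small $d$, the function $u^\flat(0,r)$ is increasing on $(0,2d)$, less than $1$, and comparable to $r^{\alpha-1}$. So the bracket is nondecreasing, and the stretches of $c_0$ lie between a positive multiple of $r^{\alpha-1}$ and a constant on $\{r\le2d\}$. Also $|\nabla^2c_0|\lesssim1/d$ and $|c_1|\lesssim1$. Hence

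$$\|c_0-\mathrm{id}\|_{H^2}^2+\|c_1\|^2+\int W(\nabla c_0)\,dx\le Cd.\tag{4.1}$$

*Step 3 – expansion in time.* For $x\ne0$, the equation $\mathcal N(\chi)=0$ determines from $c_0$ and $c_1$ all the formal time derivatives $c_n=\partial_\tau^n\chi|_{\tau=0}$. For $n\ge1$ they vanish where $|x|\ge2d$.

The derivatives $c_n^\flat=\partial_\tau^n\chi^\flat|_{\tau=0}$ obey the same recursion up to terms that are flat at $x=0$. All quantities in the recursion, and their derivatives, grow at most like powers of $1/|x|$. By induction, $c_n-\omega_dc_n^\flat$ is flat at $x=0$.

Borel's lemma gives a smooth radial field $e=O(\tau^2)$, supported in $\{|x|\le2d\}$, with $\partial_\tau^ne|_{\tau=0}=c_n-\omega_dc_n^\flat$ for $n\ge2$. It is flat at $(0,0)$. Set

$$\chi^{\rm a}=\omega_d\chi^\flat+(1-\omega_d)x+e .$$

Property 1 is inherited from $\chi^\flat$. For small $T_0$, the stretches are positive near the origin by property 1, and elsewhere by continuity. The residual is flat at $(0,0)$ and has zero Taylor series in $\tau$ for $x\ne0$, which proves property 2. Since $\alpha>2$, both $\nabla^2\chi^{\rm a}$ and $\partial_\tau\chi^{\rm a}$ are bounded. Dominated convergence and (4.1) give property 3. ∎

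**Proposition 3 (Correction to an exact solution).** *For some $T_1>0$ there is a smooth radial field $w$ such that $\mathcal N(\chi^{\rm a}+w)=0$ on $(0,T_1]\times\mathbb R^3$ and $\|\partial_\tau^iw(\tau)\|_{H^k}=O(\tau^n)$ for all $i,k,n$.*

*Proof.* Put $\mathbb A=D^2W(\nabla\chi^{\rm a})$ and $\mathcal Lv=v_{\tau\tau}+\Delta^2v-\operatorname{div}(\mathbb A\nabla v)$. We have to solve

$$\mathcal Lw=\operatorname{div}\mathcal Q-f,\qquad\mathcal Q=DW(\nabla\chi^{\rm a}+\nabla w)-DW(\nabla\chi^{\rm a})-\mathbb A\nabla w.\tag{4.2}$$

*Step 1 – the linear energy.* Let $\Lambda=\min(1,\rho)^{\alpha-1}$. By Proposition 2, the stretches of $\chi^{\rm a}$ are comparable to $\Lambda\gtrsim\tau^{1-1/\alpha}$, and $|\partial_\tau\nabla\chi^{\rm a}|\lesssim\Lambda/\tau$. Each derivative of $\nabla\chi^{\rm a}$ is bounded by a power of $1/\tau$.

If $v$ is radial, the symmetric matrices $F=\nabla\chi^{\rm a}$ and $H=\nabla v$ commute. Therefore

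$$D^2W_0(F)[H,H]=\operatorname{tr}\big((F^{-1}H)^2\big)=|F^{-1}H|^2 .$$

It follows that

$$\mathbb A\nabla v:\nabla v\ge(c\Lambda^{-2}-C)|\nabla v|^2,\qquad|\partial_\tau\mathbb A|\lesssim\tau^{-1}\Lambda^{-2}.$$

For a large constant $K$, the energy

$$E[v]=\|v_\tau\|^2+\|\Delta v\|^2+\int\mathbb A\nabla v:\nabla v\,dx+K\|v\|^2$$

thus controls $\|v_\tau\|^2+\|v\|_{H^2}^2+\|\Lambda^{-1}\nabla v\|^2$ on radial fields. It satisfies

$$\frac d{d\tau}E[v]\le\frac C\tau E[v]+C\|\mathcal Lv\|\,E[v]^{1/2}.\tag{4.3}$$

*Step 2 – higher derivatives.* Let $w$ be a smooth radial solution of (4.2) with $\|\nabla w\|_{L^\infty}\le\tau$, for small $\tau$. The fields $\Delta^iw$ are radial. Put

$$e_j=\Big(\sum_{i\le j}E[\Delta^iw]\Big)^{1/2}\gtrsim\|w\|_{H^{2j+2}},\qquad e_{-1}=0 .$$

For $j\ge1$, interpolation gives

$$\|[\mathcal L,\Delta^j]w\|\lesssim\tau^{-C}\|w\|_{H^{2j+1}}\lesssim\tau^{-1}e_j+\tau^{1-2C}e_{j-1}.$$

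The remainder $\mathcal Q$ vanishes to second order in $\nabla w$. So the Gagliardo–Nirenberg inequalities give $\|\mathcal Q\|_{H^{2j+1}}\lesssim\tau^{-C}\|\nabla w\|_{L^\infty}e_j$. In both estimates the constants depend on $j$. By (4.3), there are exponents $1\le m_0\le m_1\le\cdots$ such that

$$e_j'\le C_j\Big(\frac{e_j}\tau+\frac{e_{j-1}}{\tau^{m_j}}+\frac{\|\nabla w\|_{L^\infty}}{\tau^{m_j}}\,e_j+\|f\|_{H^{2j}}\Big).\tag{4.4}$$

*Step 3 – uniform estimates and limit passage.* Let $\tau_l\downarrow0$. By Lemma 1, (4.2) has a smooth local solution $w_l$ with zero Cauchy data at $\tau_l$. It is radial by uniqueness. We use the following form of Gronwall's inequality: if $y(\tau_l)=0$ and $y'\le Cy/\tau+C'\tau^n$ with $n\ge C$, then $y\le C'\tau^{n+1}$.

As long as $\|\nabla w_l\|_{L^\infty}\le\tau^{m_1}$, apply this to (4.4), first with $j=0$ and then with $j=1$. Since $f$ vanishes to infinite order, we obtain

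$$\|\nabla w_l\|_{L^\infty}\lesssim e_1\le C_n\tau^n\qquad\text{for every }n,$$

with constants independent of $l$. This improves the assumed bound up to a time $T_1$ that does not depend on $l$. By Lemma 1, $w_l$ exists on $[\tau_l,T_1]$.

Induction on $j$ in (4.4) now gives $e_j\le C_{j,n}\tau^n$ for all $j$ and $n$. The equation gives the same bounds for the time derivatives. A subsequence of $w_l$ converges locally smoothly to the required $w$. ∎

*Proof of Theorem 1.* Take the values of $\varepsilon$ given by Proposition 1. Choose first $d$ and then $T\le T_1$ small, and let $\chi(t)=(\chi^{\rm a}+w)(T-t)$. The regularity and smallness assertions follow from Propositions 2 and 3. Since $u_0(\tau,0)=\tau^{1-1/\alpha}$, the Jacobian at the centre is $(1+o(1))\tau^{3-3/\alpha}$, and $3-3/\alpha=2-2\varepsilon$. ∎

## 5. Analysis of materials of grade $2+\gamma$: the exact threshold

*Proof of Theorem 2.* Put $\sigma=s-5/2=\gamma-1/2$, so that the threshold condition reads $q\sigma\ge3$. We divide the proof into five steps.

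*Step 1 – sufficiency.* Let $q\sigma\ge3$, so that $0<\sigma<1/2$. On a bounded time interval, the energy bounds $\chi-\mathrm{id}$ in $H^s$. Hence $\nabla\chi$ and $J$ are bounded in $C^{0,\sigma}$. For every $x_0$,

$$\int_{|x|<1}\big(J(t,x_0)+C|x|^\sigma\big)^{-q}dx\le\int_{|x-x_0|<1}J^{-q}\,dx\le C .$$

The left-hand side tends to infinity as $J(t,x_0)\to0$. So $J$ is bounded away from zero, and Lemma 1 proves part 1.

*Step 2 – a focusing linear wave.* From now on let $q\sigma<3$, and write $\ell=\tau^{1/s}\le1$. For $\theta\in(0,1)$, let $\mu(p)$ be the probability density proportional to $|p|^{-3-\theta}$ on $\{|p|\ge1,\ |p_1|\ge|p|/2\}$. With $\mathbf e_1$ the first coordinate vector, set

$$v(\tau,x)=-\mathbf e_1\int\cos(\tau|p|^s)\,\frac{\sin(p\cdot x)}{p_1}\,\mu(p)\,dp .$$

Then $v_{\tau\tau}+(-\Delta)^sv=0$, and $(v,v_\tau)$ is continuous in $H^k\times H^{k-s}$ for every $k<5/2+\theta$. Moreover,

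$$J_v:=\det(I+\nabla v)=\int\big(1-\cos(\tau|p|^s)\cos(p\cdot x)\big)\mu(p)\,dp .$$

With $\mathsf d=\min(1,\ell+|x|)$, we claim that

$$J_v\gtrsim\mathsf d^{\,\theta},\qquad J_v(\tau,0)\lesssim\ell^\theta.\tag{5.1}$$

The integrand is nonnegative. If $\ell+|x|\le1$, restrict the integral to $1\le\mathsf d|p|\le2$ and rescale. This gives $\mathsf d^{\,\theta}$ times a positive continuous function on the compact set $\{\ell+|x|=1\}$. Elsewhere $J_v$ is positive and continuous, and it tends to $1$ as $|x|\to\infty$, uniformly for $\tau\le1$. The upper bound follows by the same rescaling.

For $\tau_l\downarrow0$, let $\chi=\mathrm{id}+v+w$ be the strong solution for which $w$ has zero Cauchy data at $\tau_l$. Duhamel's formula gives

$$X(\tau):=\|w\|_{H^k}+\|w_\tau\|_{H^{k-s}}\lesssim\int_{\tau_l}^\tau\|\operatorname{div}DW(\nabla\chi)\|_{H^{k-s}}\,d\tau'.\tag{5.2}$$

In Steps 3 and 4 we choose $\theta$, $k$ and $m>0$ so that the bound $X\le\ell^m$ on $[\tau_l,\tau]$ implies

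$$\|\nabla w\|_{L^\infty}=o(\ell^\theta),\qquad X=o(\ell^m)\qquad\text{as }\tau\to0,\text{ uniformly in }l.\tag{5.3}$$

The first relation and (5.1) give $J\gtrsim\mathsf d^{\,\theta}$. Hence $|D^nW(\nabla\chi)|\lesssim\mathsf d^{-\theta(q+n)}$ for $n\ge1$.

*Step 3 – the case $s\le5/2$.* Take $\theta=1/(q+4)$, $k=(5+\theta)/2$ and $m=1$. Then $\|\nabla w\|_{L^\infty}\lesssim\ell=o(\ell^\theta)$, and $\nabla^2\chi$ is bounded in $H^{k-2}\subset L^3$. Therefore

$$\|D^2W(\nabla\chi)\|_{L^\infty}+\|\nabla D^2W(\nabla\chi)\|_{L^3}\lesssim\ell^{-\theta(q+3)} .$$

Multiplication by $D^2W(\nabla\chi)$ obeys this bound on $L^2$ and on $H^1$, and so, by interpolation, on $H^{k-2}$. Since $s\ge2$, (5.2) gives $X\lesssim\ell^{s-\theta(q+3)}=o(\ell)$. This proves (5.3).

*Step 4 – the case $s>5/2$.* The inequality $q\sigma<3$ is equivalent to $\sigma(q+2)<2s-2$. So we can choose $\theta\in(\sigma,1)$ and $B\in(3/2,\,2s-2)$ with $\theta(q+2)\le B$. Put

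$$k=s,\qquad\delta=2s-2-B,\qquad m=\theta-\sigma+\delta/2,$$

and choose $\theta'\in(\sigma,\theta)$ with $\theta-\theta'<\delta/2$.

If $X\le\ell^m$, integration in time gives $\|w\|\le\ell^{m+s}$. By interpolation,

$$\|\nabla w\|_{L^\infty}\lesssim\ell^{m+\sigma}=\ell^{\theta+\delta/2},\qquad\|\nabla^2w\|\lesssim\ell^{m+s-2}.$$

The field $\nabla^2v$ is bounded in $H^{1/2+\theta'}\subset L^2\cap L^{3/(1-\theta')}$. On the unit ball, the norm of $\mathsf d^{-B}$ in $L^{3/(1/2+\theta')}$ is $O(\ell^{1/2+\theta'-B})$, and outside it $\mathsf d=1$. By Hölder's inequality,

$$\|\operatorname{div}DW(\nabla\chi)\|\lesssim\|\mathsf d^{-B}\nabla^2v\|+\ell^{-B}\|\nabla^2w\|\lesssim\ell^{1/2+\theta'-B}+\ell^{m+s-2-B}.$$

Now (5.2) gives $X\lesssim\ell^{\theta'-\sigma+\delta}+\ell^{m+\delta}=o(\ell^m)$. This proves (5.3).

*Step 5 – limit passage.* By (5.3), continuity and Lemma 1, these solutions exist and satisfy $X\le\ell^m$ on $[\tau_l,T]$, with $T$ independent of $l$. Since $k>5/2$, a subsequence converges locally uniformly together with its spatial gradients.

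The limit solves (2.1) on $(0,T]$ and obeys the same bounds. Its right-hand side is locally bounded in time with values in $H^{k-s}$, so it is a strong solution by Duhamel's formula. Its gradient is bounded, and (5.1) and (5.3) show that $\det\nabla\chi(\tau,0)$ is comparable to $\tau^{\theta/s}$. Returning to $t=T-\tau$ proves part 2. ∎

## References

1. V. I. Arnold. *Geometrical Methods in the Theory of Ordinary Differential Equations*. Springer, 2nd edition, 1988.
2. C. Audiard. On the time of existence of solutions of the Euler–Korteweg system. arXiv:1906.01385.
3. J. M. Ball. Some open problems in elasticity. In *Geometry, Mechanics, and Dynamics*, pages 3–59. Springer, 2002.
4. B. Benešová, M. Kampschulte and S. Schwarzacher. A variational approach to hyperbolic evolutions and fluid-structure interactions. *J. Eur. Math. Soc.*, 26, 2024.
5. J. L. Bona, G. Ponce, J.-C. Saut and C. Sparber. Dispersive blow-up for nonlinear Schrödinger equations revisited. *J. Math. Pures Appl.*, 102:782–811, 2014.
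6. K. Buck, A. Carballeira, J. Gómez-Serrano and J. Shi. Blow-up for energy supercritical defocusing nonlinear Schrödinger equations in dimensions three, four and five. arXiv:2609.23685.
7. T. Buckmaster, G. Cao-Labora and J. Gómez-Serrano. Smooth imploding solutions for 3D compressible fluids. arXiv:2208.09445.
8. P. G. Ciarlet. *Mathematical Elasticity, Vol. I*. North-Holland, 1988.
9. Y. Gu and X. Huang. Formation of implosion singularities in 3D compressible Navier–Stokes–Korteweg equations. arXiv:2608.10554.
10. T. J. Healey and S. Krömer. Injective weak solutions in second-gradient nonlinear elasticity. *ESAIM Control Optim. Calc. Var.*, 15:863–871, 2009.
11. H. K. Jenssen and C. Tsikkou. Multi-d isothermal Euler flow: existence of unbounded radial similarity solutions. arXiv:1904.06537.
12. I. Kadar. Smooth finite time singularity formation without quantization. arXiv:2603.14985.
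13. J. Krieger, W. Schlag and D. Tataru. Slow blow-up solutions for the $H^1(\mathbb R^3)$ critical focusing semilinear wave equation. *Duke Math. J.*, 147:1–53, 2009.
14. M. Kružík, U. Stefanelli and R. Voso. A global variational approach to elastodynamics. arXiv:2612.32127.
15. F. Merle. Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity. *Comm. Math. Phys.*, 129:223–240, 1990.
16. F. Merle, P. Raphaël, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid I, II. *Ann. of Math.*, 196, 2022.
17. F. Merle, P. Raphaël, I. Rodnianski and J. Szeftel. On blow up for the energy super critical defocusing nonlinear Schrödinger equations. *Invent. Math.*, 227:247–413, 2022.
18. A. Mielke and T. Roubíček. Thermoviscoelasticity in Kelvin–Voigt rheology at large strains. *Arch. Ration. Mech. Anal.*, 238:1–45, 2020.
19. R. Mindlin and N. Eshel. On first strain-gradient theories in linear elasticity. *Int. J. Solids Struct.*, 4:109–124, 1968.
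20. T. Roubíček and G. Tomassetti. A thermodynamically consistent model of magneto-elastic materials under diffusion at large strains and its analysis. *Z. Angew. Math. Phys.*, 69, 2018.
21. R. Toupin. Elastic materials with couple stresses. *Arch. Ration. Mech. Anal.*, 11:385–414, 1962.
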